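# Supergravity Chain Inflation Above $10^{12}$ GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chain inflation is driven by a long sequence of vacuum decays. Its scale is believed to obey $V_*^{1/4}<10^{12}$ GeV, and the best explicit models reach about $10^{11}$ GeV. We show that this limit holds only for a single chain. For $M$ chains decaying in parallel, identical or not, the same assumptions give $V_*^{1/4}<8\times10^{11}\sqrt M$ GeV. We then show that the supergravity model proposed for natural chain inflation has no chain of metastable vacua, because its saxion is tachyonic for every Kähler function of the modulus. We give a construction that realizes any slowly varying tilted-cosine chain with all other scalars stable, using the fewest stabilizer fields possible in its class. Finally, we present a self-similar model whose expansion history, including the exit to radiation domination, is solved in closed form. It comes within a factor 1.6 of the new limit, reaching $5\times10^{11}$ GeV with one chain, $10^{12}$ GeV with four, and $2\times10^{14}$ GeV with $2\times10^5$. Its spectral index is fixed by the scale and lies between 0.963 and 0.969 over this range.

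## I. Introduction

Inflation explains the flatness and homogeneity of the universe [1], and it is usually attributed to a slowly rolling scalar field [2]. The original proposal relied on the decay of a false vacuum instead. It failed because a decay slow enough to permit inflation never completes [3].

Chain inflation [4] avoids this problem by replacing one slow decay with many fast ones. The randomness of bubble nucleation then supplies the density perturbations. Their spectrum was obtained in [5,6], where the amplitude measured in the Cosmic Microwave Background (CMB) was found to require about $4\times10^4$ transitions per e-fold.

Freese, Litsa and Winkler [7] combined this spectrum with consistency conditions on tunneling and derived the limit $V_*^{1/4}<8\times10^{11}$ GeV. They also proposed a supergravity realization, natural chain inflation, which reaches $10^{11}$ GeV. Later work argued that scales well above $10^{12}$ GeV should not be expected [8]. A recent model with a non-minimal coupling to gravity again reaches about $10^{11}$ GeV [9].

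In this work we improve on both results of [7]. We first derive the limit for an arbitrary number of simultaneous chains. Several tunneling fields were considered in [4,10], but there they supply successive steps of one chain. Letting many fields act at once is familiar from assisted inflation and N-flation [11].

We then show that the supergravity model of [7] is unstable and replace it with a stable construction, building on the stabilizer method of [12,13]. An explicit model of this type nearly saturates the new limit.

The supergravity statements are exact at tree level. The cosmological results use the same tunneling rate and scalar spectrum as [7], so the comparison is made on equal terms. We set $M_P=2.435\times10^{18}$ GeV to one.

## II. CMB Observables

Near each minimum we approximate the potential of a chain by a tilted cosine,

$$V\simeq\mu^3\varphi+\Lambda^4\cos\frac{\varphi}{f}+\text{const},\qquad x\equiv\frac{f\mu^3}{\Lambda^4},\qquad\lambda\equiv\frac{\Lambda^4}{f^4}. \tag{1}$$

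The tunneling rate per four-volume found in [6] can be written as

$$\Gamma=R\,f\mu^3,\qquad R=\frac{\lambda}{x}(1-x^2)\frac{S_E^2}{4\pi^2}\,e^{13.15-15.8/x^{2.9}-S_E}, \tag{2}$$

with the bounce action

$$S_E=\frac{4}{\pi\lambda}\left(\frac{12}{x}\right)^3\sqrt{(1-x^2)(1-0.86x^2)}. \tag{3}$$

Suppose that colliding walls turn into radiation which leaves $\Gamma$ unchanged. The fits of [6,7] then give the mean velocity of the field and the power spectrum of a single chain,

$$\dot\varphi=-8.8\,\Gamma^{1/4}f,\qquad\Delta^2=0.06\left(\frac{\Gamma}{H^4}\right)^{-5/12}. \tag{4}$$

These relations come from counting bubbles in a fixed de Sitter space, so they do not depend on what sources $H$. In particular, $\Delta^2$ is the spectrum of $H\delta t$, where $\delta t=-\delta\varphi/\dot\varphi$ is the local delay of the chain.

Now take $M$ chains whose potentials add and which feed a common radiation bath. Their bubbles nucleate independently, so the delays $\delta t_i$ are uncorrelated. Outside the horizon each region evolves as a separate universe [14]. At linear order the final curvature perturbation is therefore

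$$\mathcal R=H_*\sum_iu_i\,\delta t_i,$$

where the $u_i$ depend only on the background and the star denotes horizon crossing. A common delay of all chains is the adiabatic mode, for which $\mathcal R=H_*\delta t$. It follows that

$$\sum_iu_i=1,\qquad A_s=\sum_iu_i^2\,\Delta_i^2. \tag{5}$$

For identical chains at the same field value, symmetry gives $u_i=1/M$. With $A_s=2.1\times10^{-9}$ [15] we find

$$\Delta_{\mathcal R}^2=\frac{0.06}{M}\left(\frac{\Gamma}{H^4}\right)^{-5/12},\qquad\frac{\Gamma_*^{1/4}}{H_*}=2.98\times10^4\,M^{-3/5}. \tag{6}$$

Averaging reduces the noise, and each chain may tunnel more slowly. We keep $M\lesssim10^6$, so that every chain still makes many transitions per e-fold.

## III. Constraints on Chain Inflation

We impose the conditions of [7],

$$x_i<0.96,\qquad\lambda_i\sqrt{1-x_i^2}<8\pi,\qquad\epsilon_*\equiv-\frac{\dot V_*}{6H_*^3}<0.207. \tag{7}$$

The first prevents a runaway through the remaining minima [10], and the second is perturbative unitarity. For one chain, the third is the condition $f_*\mu_*^3/H_*^2<4.7\times10^{-6}$, which [7] obtained by limiting cancellations in the spectral index. We keep the same bound on $\epsilon_*$ for every $M$.

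The first two conditions bound $R$. At fixed $x$ we have $R\propto S_Ee^{-S_E}$, and unitarity requires $S_E>S_u(x)$, where $S_u$ is (3) evaluated at $\lambda=8\pi/\sqrt{1-x^2}$. Since $S_u\ge S_u(0.96)=3.53$, the largest $R$ occurs on this boundary. There

$$\frac{d\ln R}{d\ln x}=-\frac1{1-x^2}+(S_u-2)\left|\frac{d\ln S_u}{d\ln x}\right|+\frac{45.8}{x^{2.9}}.$$

This is positive because $|d\ln S_u/d\ln x|>2/(1-x^2)$. The maximum is thus at $x=0.96$, and

$$R<R_{\max}=6.6\times10^{-4}. \tag{8}$$

Chain $i$ releases energy at the rate $\mu_i^3|\dot\varphi_i|=8.8\,\Gamma_i^{5/4}/R_i$. Eq. (4) gives $\Gamma_i^{5/4}=H^5(0.06/\Delta_i^2)^3$. Summing over the chains, we obtain

$$6\epsilon_*=8.8\,(0.06)^3H_*^2\sum_i\frac{1}{R_i\,\Delta_i^6}. \tag{9}$$

Next we apply the Cauchy–Schwarz and Hölder inequalities to (5):

$$1=\Big(\sum_iu_i\Big)^2\le A_s\sum_i\Delta_i^{-2}\le A_s\,M^{2/3}\Big(\sum_i\Delta_i^{-6}\Big)^{1/3}.$$

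Together with (9), this gives

$$3H_*^2\le\frac{18}{8.8}\,\epsilon_*\,\big(\max_iR_i\big)\,M^2\left(\frac{A_s}{0.06}\right)^3. \tag{10}$$

Equality holds for identical chains at the same field value. Using $V_*\le3H_*^2$ with (7) and (8), we arrive at

$$\boxed{V_*^{1/4}<8\times10^{11}\,\sqrt M\ \text{GeV}.} \tag{11}$$

For $M=1$ this is the limit of [7]. The weights $u_i$ have dropped out, so neither unequal chains nor their later evolution can raise the scale further.

## IV. Supergravity Model

Consider $n$ chiral fields $T^i$ and $p$ stabilizer fields $\chi_a$, with

$$W=\sum_a\chi_ah_a(T),\qquad K=k_1(\chi,\bar\chi)+k_2(T,\bar T). \tag{12}$$

Here $k_1=\sum_a|\chi_a|^2+\mathcal O(|\chi|^4)$, the $h_a$ are holomorphic, and $k_2$ is arbitrary. At $\chi=0$ the potential is $V=e^{k_2}|h|^2$, where $|h|^2=\sum_a|h_a|^2$. Natural chain inflation is the case $n=p=1$, with $h=Ae^{-aT}+Be^{-bT}-C$. In [7], $\mathrm{Re}\,T$ was taken to be held fixed by a suitable $k_2$. We now show that no such $k_2$ exists.

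Take any stationary point with $V>0$. Let $v$ be a complex direction of unit length in the Kähler metric, and write $\partial_v=v^i\partial_i$. The first derivatives of $V$ vanish, so

$$\frac{\partial_v\bar\partial_vV}{V}=\partial_v\bar\partial_v\ln V=1+\frac{|h|^2|\partial_vh|^2-|h^\dagger\partial_vh|^2}{|h|^4}. \tag{13}$$

The last term vanishes when $\partial_vh$ is parallel to $h$. This imposes $p-1$ linear conditions on $v$, so it holds on a subspace $E$ of complex dimension at least $n-p+1$.

Let $m^2(v)$ be the second derivative of $V$ along the canonically normalized real direction $v$. The terms $\partial_v^2V$ and $\bar\partial_v^2V$ cancel between the directions $v$ and $iv$. Hence, for $v\in E$,

$$m^2(v)+m^2(iv)=2\,\partial_v\bar\partial_vV=2V\simeq6H^2. \tag{14}$$

If there is no tachyon, then $m^2(v)\le2V$ throughout $E$. The min-max principle then shows that *at least $2(n-p+1)$ real scalars have $m^2\le2V$*. For one field on a shift-symmetric trajectory, (14) follows from the mass formula of [12].

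A tunneling field is much heavier than this. At a minimum of (1), $m^4=(1-x^2)\Lambda^8/f^4$. Inserting $S_E^2e^{-S_E}\le4e^{-2}$ and $x<1$ into (2) gives $\Gamma<10^{-3}m^4$, and therefore

$$m^2>31\left(\frac{\Gamma}{H^4}\right)^{1/2}H^2. \tag{15}$$

Percolation alone, $\Gamma/H^4>9/4\pi$ [3], requires $m^2>26H^2$. The CMB normalization for one chain requires $m^2>2\times10^{10}H^2$.

For $n=p=1$, Eq. (14) applies in every direction. Wherever the axion is this heavy, the saxion $\mathrm{Re}\,T$ has squared mass $6H^2-m^2<0$. *The would-be vacua of the supergravity model in [7] are therefore saddle points, for every choice of $k_2$.* At its benchmark point the tachyonic mass is a few times $10^6$ GeV, while $H=0.078$ GeV. Making $\chi$ nilpotent does not help, since we used only the potential at $\chi=0$.

One could leave the class (12), for instance by adding a term to $K$ that couples $T$ to $\chi$ [12,13]. For a metric $K_{\chi\bar\chi}=Z(T,\bar T)$, the sum in (14) becomes $2V(1-\partial_v\bar\partial_v\ln Z)$. A single chain would then need a field-space curvature above $10^9$ in Planck units.

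Within the class (12), the counting above shows that making all scalars of $M$ multiplets heavy requires $p\ge M+1$. This number is also sufficient. Let $U_i>0$, $\Lambda_i^4>0$ and $\Theta_i$ be real-analytic functions on the field range of interest. With $\Phi_i=\varphi_i+is_i$, we take

$$K=-\frac14\sum_{i=1}^M(\Phi_i-\bar\Phi_i)^2+\ln\Big(1+\sum_{a=0}^M|\chi_a|^2\Big),$$

$$W=\chi_0\Big(\sum_iU_i(\Phi_i)\Big)^{1/2}+\sqrt2\sum_i\chi_i\,\Lambda_i^2(\Phi_i)\sin\frac{\Theta_i(\Phi_i)}{2}. \tag{16}$$

The fields $\varphi_i$ and $s_i$ are canonically normalized, and $K$ has the shift symmetry of [16]. The slope and the barriers now come from different $F$-terms, which makes the last term in (13) large. The Kähler potential contains no scale below $M_P$.

We first check the stabilizers. Write $W=\sum_a\chi_ah_a$, $r=\sum_a|\chi_a|^2$ and $q=1+r$. Then $D_aW=h_a+\bar\chi_aW/q$, and the inverse metric is $q(\delta_{ab}+\chi_a\bar\chi_b)$. This gives

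$$K^{a\bar b}D_aW\,\overline{D_bW}=q|h|^2+|W|^2\left[2+\frac rq+q\Big(1+\frac rq\Big)^2\right]. \tag{17}$$

The bracket is at least 3, so it compensates the term $-3|W|^2$ in the supergravity potential. The $F$-terms of the $\Phi_i$ are non-negative and vanish at $\chi=0$. Hence

$$V(\Phi,\chi)\ge(1+r)^2\,V(\Phi,0),\qquad V(\Phi,0)=e^{\sum_is_i^2}\,|h|^2. \tag{18}$$

For every $\Phi$, the global minimum in $\chi$ is at $\chi=0$, and $m_\chi^2\ge2V$.

The theory is invariant under a common phase rotation of the $\chi_a$, and $V(\Phi,0)$ is invariant under $s\to-s$. Setting $\chi=s=0$ is therefore an exact truncation, with potential

$$V=\sum_i\Big[U_i(\varphi_i)+\Lambda_i^4(\varphi_i)\big(1-\cos\Theta_i(\varphi_i)\big)\Big]. \tag{19}$$

This describes $M$ independent chains of the form (1), with $\mu_i^3=U_i'$ and $f_i=1/\Theta_i'$.

It remains to check the saxions. Each $h_a$ is real for real $\Phi$, and $\ln|h_a|^2$ is the real part of a holomorphic function away from its zeros. At $s=0$ we thus have

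$$\partial_{s_i}\partial_{s_j}|h_a|^2=-h_a^2\,\partial_{\varphi_i}\partial_{\varphi_j}\ln h_a^2,$$

which extends to the zeros by continuity. The exact saxion mass matrix is

$$\mathcal M^2_{ij}=\delta_{ij}\Big\{2V-U_i''+\Lambda_i^4\big[\Theta_i'^2-\Theta_i''\sin\Theta_i-(\ln\Lambda_i^4)''(1-\cos\Theta_i)\big]\Big\}+\frac{U_i'U_j'}{\sum_kU_k}. \tag{20}$$

The last term is positive semidefinite. If $\mu$, $\Lambda$ and $f$ vary over a field range $\ell\gg f$, then

$$|U''|\lesssim\frac{x\Lambda^4}{f\ell},\qquad|\Theta''|\lesssim\frac1{f\ell},\qquad|(\ln\Lambda^4)''|\lesssim\frac1{\ell^2}.$$

The saxions therefore have squared masses of at least $(\Lambda^4/f^2)[1-\mathcal O(f/\ell)]$. This holds on the barriers as well as in the minima. Every minimum of (19) is a vacuum of the full theory, and the single-field bounce is an exact solution with no additional negative modes.

The construction recovers the axion potential of [7] exactly. One takes $M=1$ and

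$$\Lambda^4=V_0\delta\sin\frac{\varphi}{2F},\qquad\Theta=\frac\varphi f+\frac\pi2,\qquad U=V_0\Big(1-\cos\frac\varphi F\Big)-\Lambda^4.$$

There is also a version whose superpotential is a finite sum of exponentials,

$$W=\sqrt{2V_0}\,\sin\frac{\Phi}{2F}\left[\chi_0+\sqrt{2\delta}\,\chi_1\sin\frac{\Phi}{2f}\right]. \tag{21}$$

Here the identity $|\sin(a+ib)|^2=\sin^2a+\sinh^2b$ shows that $s=0$ is the global minimum for every $\varphi$.

## V. Self-Similar Chain Inflation

To approach the limit (11), $R$ must stay close to $R_{\max}$ while the vacuum energy falls. Because $R$ depends exponentially on $x$ and $\lambda$, we hold both fixed with a discrete scale symmetry (see [17] for a review of such symmetries). We choose in (16)

$$U_i=\kappa\varphi_i^4,\qquad\Lambda_i^4=\delta\kappa\varphi_i^4,\qquad\Theta_i=\omega\ln\varphi_i,\qquad\omega\gg1. \tag{22}$$

A rescaling $\varphi\to e^{2\pi/\omega}\varphi$ maps each vacuum to its neighbor and multiplies the potential by $e^{8\pi/\omega}$. All steps therefore have the same bounce action. Up to relative corrections of order $1/\omega$,

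$$f=\frac\varphi\omega,\qquad x=\frac4{\omega\delta},\qquad\lambda=\kappa\delta\omega^4,\qquad\Gamma=\frac{4R\kappa}{\omega}\varphi^4. \tag{23}$$

In this model stability holds beyond quadratic order. Write $\Phi_i=|\Phi_i|e^{i\vartheta_i}$ with $|\vartheta_i|<\pi/8$, a region in which $W$ is holomorphic. Using $|\sum_i\Phi_i^4|\ge\sum_i|\Phi_i|^4\cos4\vartheta_i$ and the identity below (21), we find

$$V(\Phi,\chi)\ge V(|\Phi|,0)+\kappa\Big(\frac{2\omega}{x}-8\Big)\sum_i|\Phi_i|^4\vartheta_i^2. \tag{24}$$

The replacement $(\Phi,\chi)\to(|\Phi|,0)$ thus increases neither the potential nor the gradient energy. No tunneling path through this region has a lower action than its real projection.

We now solve for the background. Eqs. (4) and (23) give $\dot\varphi_i\propto-\varphi_i^2$, so $\varphi_i\propto1/(t-t_i)$. The ratios of the fields tend to one, and we may set $t_i=0$. Then

$$\Gamma^{1/4}=\frac{\omega}{8.8\,t},\qquad V=M\kappa\varphi^4\equiv\frac{3\tau^2}{4t^4}, \tag{25}$$

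which defines the constant $\tau$.

The released energy goes into radiation, so $3H^2=V+\rho_r$ and $\dot H=-\frac23\rho_r$. These combine into a linear equation for $a^2$,

$$\frac{d^2a^2}{dt^2}=\frac43Va^2=\frac{\tau^2}{t^4}\,a^2.$$

Vacuum energies that decay as powers of time were studied in [18]. The two solutions here are $a^2=te^{\pm\tau/t}$. The one with the plus sign represents an initial excess of radiation, and its relative contribution redshifts away. With $z=\tau/t$, the attractor is

$$a^2=te^{-z},\qquad H=\frac{z(1+z)}{2\tau},\qquad\frac{V}{3H^2}=\frac{z^2}{(1+z)^2},\qquad\frac{\Gamma^{1/4}}{H}=\frac{\omega}{4.4\,(1+z)}. \tag{26}$$

Inflation ends when $-\dot H/H^2=2(1+2z)/(1+z)^2$ reaches one, at $z=1+\sqrt2$. Afterwards $a\propto t^{1/2}$, and the vacuum fraction falls as $t^{-2}$. The ratio $\Gamma/H^4$ increases throughout, so the fields are never trapped. The exit from inflation needs no additional ingredient.

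Inserting (26) into (6) gives $\Delta_{\mathcal R}^2\propto(1+z)^{5/3}$, and the observed amplitude fixes

$$\omega=1.31\times10^5\,(1+z_*)\,M^{-3/5}. \tag{27}$$

Since $k=aH\propto z^{1/2}(1+z)e^{-z/2}$, the spectral index and its running are

$$n_s=1-\frac{10z_*}{3(z_*^2-2z_*-1)},\qquad\frac{dn_s}{d\ln k}\simeq-\frac35(1-n_s)^2. \tag{28}$$

In terms of the number of e-folds $N_*\simeq z_*/2$, this is $n_s\simeq1-5/(3N_*)$. The result involves no fine cancellation, since $H'/H\simeq2/\varphi$ and $\Gamma'/4\Gamma=1/\varphi$.

The model attains equality in (10), with $\epsilon_*=4z_*^2/(1+z_*)^3\simeq0.04$. Its scale is therefore

$$V_*^{1/4}=1.05\times10^{13}\ \text{GeV}\times\sqrt M\left[\frac{R\,z_*^4}{(1+z_*)^5}\right]^{1/4}. \tag{29}$$

Finally, $z_*$ follows from the solution itself. At late times (26) gives $\rho_ra^4\to3/4$. If entropy is conserved from then on,

$$\frac{k_*}{a_0T_0}=\frac{V_*^{1/4}}{\sqrt3}\,\frac{1+z_*}{\sqrt{z_*}}\,e^{-z_*/2}\left(\frac{\pi^2g_*}{30}\right)^{1/4}\left(\frac{3.91}{g_*}\right)^{1/3}.$$

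We take $k_*/a_0=0.05\ \text{Mpc}^{-1}$, $T_0=2.725$ K and $g_*=200$ relativistic degrees of freedom. The dependence on $g_*$ is very weak. This gives

$$\frac{z_*}{2}-\ln\frac{1+z_*}{\sqrt{z_*}}=61.05+\ln\frac{V_*^{1/4}}{M_P}. \tag{30}$$

For given $(x,\lambda,M)$, Eqs. (27)–(30) determine all observables.

At the boundary $R=R_{\max}$, which also sets the limit of [7], we obtain $V_*^{1/4}=5.3\times10^{11}$ GeV for $M=1$ and $1.06\times10^{12}$ GeV for $M=4$. For $M=2\times10^5$ we obtain $2.3\times10^{14}$ GeV, with $n_s=0.969$. All three values are within a factor 1.6 of (11).

On this boundary $S_E=3.5$, and the semiclassical approximation is marginal. Table I therefore lists points with $S_E=10$, where the quartic coupling is less than half the unitarity limit.

| $M$ | $\omega$ | $z_*$ | $\Gamma_*^{1/4}/H_*$ | $H_*$ [GeV] | $V_*^{1/4}$ [GeV] | $n_s$ |
|---|---|---|---|---|---|---|
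| $1$ | $1.23\times10^7$ | 93.2 | $3.0\times10^4$ | $4.2\times10^3$ | $1.3\times10^{11}$ | 0.963 |
| $100$ | $8.17\times10^5$ | 97.9 | $1.9\times10^3$ | $4.1\times10^5$ | $1.3\times10^{12}$ | 0.965 |
| $2\times10^5$ | $9.20\times10^3$ | 105.5 | $19.6$ | $8.0\times10^8$ | $5.8\times10^{13}$ | 0.968 |

*Table I. Benchmark points with $x=0.95$ and $\lambda=37.9$, for which $S_E=10$ and $R=2.5\times10^{-6}$. The remaining parameters are $\delta=4/(x\omega)$ and $\kappa=x\lambda/(4\omega^3)$. All points have $A_s=2.1\times10^{-9}$ and a running between $-6\times10^{-4}$ and $-8\times10^{-4}$.*

At these points the total field displacement $\sqrt M\varphi_*$ is sub-Planckian. We also have $H/m<2\times10^{-3}$, so gravitational corrections to tunneling are negligible. The last point lies within the range $\Gamma^{1/4}/H\le24$ simulated in [5], whereas a single chain requires an extrapolation over three orders of magnitude. Corrections to (4) of relative order $\epsilon_*$ or $H/\Gamma^{1/4}$ can shift $n_s$ by about $10^{-3}$.

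All three points agree within $1\sigma$ with the Planck value $n_s=0.9649\pm0.0042$ [15]. Adding ACT, SPT and BICEP/Keck data gives $0.9682\pm0.0032$, and including DESI gives $0.9728\pm0.0029$ [19]. The last combination disfavors the first two points at about $3\sigma$, while the third remains within $2\sigma$.

## VI. Conclusion and Outlook

The limit of $10^{12}$ GeV on chain inflation is a property of a single chain. With $M$ chains it becomes $8\times10^{11}\sqrt M$ GeV, and the self-similar model shows that this is sharp to within a factor 1.6. Even with one chain, the model reaches scales about five times higher than those of [7,9]. Its tilt and its exit to radiation domination follow from one closed-form solution.

We also found that the supergravity model of natural chain inflation has a tachyonic saxion. Within its class of theories, $M+1$ stabilizers are necessary and sufficient to make all scalars of $M$ chain multiplets heavy. One additional superfield restores the axion potential of [7] with stable vacua.

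The cosmological results rest on three inputs that we have not derived.

1. Eq. (4) assumes that the walls dissipate into a bath which does not affect tunneling. The bath contains the energy of many steps [5], and walls that pass through each other give a different spectrum [10]. As in [7], we have not specified the couplings to the radiation sector.
2. The prefactor in (2) is that of a single scalar. Superpartner loops would change the numerical coefficients of the scales quoted here, but not their growth with $\sqrt M$.
3. The self-similar model requires an ultraviolet completion that respects the discrete scale symmetry.

We have not computed the bispectrum, and we claim agreement with the CMB only for the power spectrum. Non-Gaussianity is a natural next test, for which many chains are helpful: averaging $M$ independent delays reduces the skewness of $\mathcal R$ by a factor $\sqrt M$ at a given $\Gamma/H^4$.
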